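\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vecc}{\operatorname{vec}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tod}{\overset{\mathcal D}{\longrightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem*{assA}{Assumption A}
\newtheorem*{assB}{Assumption B}
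\numberwithin{equation}{section}

\title{A short proof of the asymptotic normality of the Whittle estimator
for stationary state space models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a multivariate L\'evy-driven state space model observed on a fixed
time grid. Fasen-Hartmann and Mayer showed that the Whittle estimator of its
parameters is strongly consistent and, under a fourth moment condition,
asymptotically normal. We give a short, self-contained proof of both statements
under the same assumptions, with two derivatives of the parametrization in place
of three. Once the state sequence is padded with zeros, the score is exactly a
quadratic form in a periodic sequence, which differs from the padded noise in
two entries per period. Counting the affected products shows that $n$ times the
score is a martingale with stationary increments, up to a remainder bounded in
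$L^1$. No truncation, limit theory for sample autocovariances beyond the ergodic
theorem, or Kalman filtering is required. The proof also corrects the fourth
order term of the limit covariance matrix, whose printed form can fail when the
state has more than one dimension.
\end{abstract}

\section{Introduction}

Linear state space models in continuous time describe multivariate data in
engineering and finance independently of the frequency at which the data are
recorded. Given a centered $d$-dimensional L\'evy process $L$ and matrices
$A\in\R^{N\times N}$, $B\in\R^{N\times d}$, $C\in\R^{m\times N}$, the state $X$
and the output $Y$ of such a model satisfy
\begin{equation}\label{eq:model}
 dX(t)=AX(t)\,dt+B\,dL(t),\qquad Y(t)=CX(t).
\end{equation}
The multivariate CARMA processes of \citet{MS07} are of this form. We observe a
stationary output at the times $\Delta,\dots,n\Delta$, with $\Delta>0$ fixed,
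and write $Y_k=Y(k\Delta)$. The linear innovations of $(Y_k)$ need not be
martingale differences. For this reason \citet{SS12} used strong mixing in their
analysis of the quasi maximum likelihood estimator.

The estimator of \citet{Whittle53} works in the frequency domain. Let the model
depend on $\vartheta\in\Theta\subset\R^r$, let $f(\omega,\vartheta)$ be the
spectral density of the sampled output, and let
\begin{equation}\label{eq:per}
 I_n(\omega)=\frac1{2\pi n}\Big(\sum_{k=1}^nY_ke^{-ik\omega}\Big)
 \Big(\sum_{k=1}^nY_ke^{-ik\omega}\Big)^H
\end{equation}
be the periodogram. With $\omega_j=\pi j/n$, the Whittle function is
\[
 W_n(\vartheta)=\frac1{2n}\sum_{j=-n+1}^{n}
 \Big[\tr\big(f(\omega_j,\vartheta)^{-1}I_n(\omega_j)\big)
 +\log\det f(\omega_j,\vartheta)\Big],
\]
and the Whittle estimator $\widehat\vartheta_n$ is any measurable minimizer of
$W_n$ over $\Theta$. The main result of \citet[Theorem~2]{FM20} is the
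asymptotic normality of $\widehat\vartheta_n$; their Theorem~1 gives strong
consistency. Throughout, we refer to the arXiv version of that paper.

The main difficulty is the central limit theorem for a weighted sum of
periodogram ordinates. \citet{FM20} follow the route of \citet{Hannan73} and
\citet[Section~10.8]{BD91}. They replace $I_n$ by the filtered periodogram of the
noise, which leaves eight remainder terms. They then truncate the Fourier series
of the weight, apply a joint central limit theorem for sample autocovariances,
and remove the truncation by a second limit. Their consistency proof uses the
Kalman filter and results on the quasi likelihood. The functional limit theorems
in \citet{FM22} also start from the periodogram of the noise. For general vector
time series, central limit theorems for Whittle-type estimators go back to
\citet{Dunsmuir79} and \citet{HT82}; the latter authors, too, proceed through the
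sample autocovariances. Sharp bounds for the passage to the noise periodogram of
a scalar linear process are due to \citet{BGK07} and \citet{GK13}. Recently,
\citet{BFS26} treated scalar CARMA processes under renewal sampling by mixing and
truncation, assuming moments of order $4+\delta$.

In this paper we go from the score to a martingale in a single estimate. The
$2n$ points $\omega_j$ are the Fourier frequencies of the cyclic group of order
$2n$. We pad the states with $n$ zeros and write the state equation on this
group. This gives an exact formula for the score, and at lag $h$ only $h+2$ time
indices distinguish it from a martingale. That one count controls the boundary
effects, the aliasing on the frequency grid and the unobserved past together. The
only probabilistic limit theorems we use are the ergodic theorem and the central
limit theorem for stationary martingale differences.

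The ingredients have a history. That the finite Fourier transform of a state
equation is exact up to terms in the initial and final states is well known in
system identification \citep{PSV97,McKelvey00}. Martingale methods for quadratic
functions of time series appear in \citet{HH72}, \citet{PS92} and \citet{WS07}.
Our consistency proof is a condensed form of the argument of \citet{Hannan73},
and the final Taylor expansion is standard. What we contribute is the cyclic
formulation and the count in Proposition~\ref{prop:mart}, which replace the
successive approximations described above.

One formula has to be changed. In the limit covariance matrix of \citet{FM20},
the fourth moments of the noise are centered by $3\Sigma\otimes\Sigma$, where
$\Sigma$ is the covariance matrix of the noise. This is right for $N=1$, but
Example~\ref{ex:counter} shows that it can be wrong for $N=2$. We prove the
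theorem with the correct centering, in all dimensions and without any additional
assumption.

Section~\ref{sec:prelim} describes the sampled model. The results on consistency
and asymptotic normality are stated in Section~\ref{sec:whittle}, and
Section~\ref{sec:proofs} contains their proofs. The adjusted Whittle estimator of
\citet{FM20} is not considered.

\subsection*{Notation}
We write $M^\top$ and $M^H$ for the transpose and the conjugate transpose of a
matrix, $\vecc$ for column stacking, $\otimes$ for the Kronecker product and
$\Id$ for an identity matrix. The norm $\|\cdot\|$ is the Euclidean or the
spectral norm, and $\|g\|_\infty=\sup_\omega\|g(\omega)\|$. Further,
$\partial_a=\partial/\partial\vartheta_a$, and gradients of scalar functions are
columns. For a continuous $2\pi$-periodic function $g$ put
\[
 \av{g}_n=\frac1{2n}\sum_{j=-n+1}^ng(\omega_j),\qquad
 \av{g}=\frac1{2\pi}\int_{-\pi}^{\pi}g(\omega)\,d\omega .
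\]
Since $\av{g}_n$ is a Riemann sum,
\begin{equation}\label{eq:riemann}
 \av{g_n}_n\to\av{g}\ \text{ if }\|g_n-g\|_\infty\to0,\qquad
 \av{g}_n=\av{g}+O(1/n)\ \text{ if $g$ is Lipschitz}.
\end{equation}
For $h\in\Z$, the average $\av{e^{ih\omega}}_n$ equals $1$ if $2n$ divides $h$,
and $0$ otherwise.

\section{Preliminaries}\label{sec:prelim}

Suppose that $L$ is a centered two-sided L\'evy process with covariance matrix
$\Sigma_L$ and that all eigenvalues of $A$ have negative real part. The
stationary solution of \eqref{eq:model} is
$X(t)=\int_{-\infty}^te^{A(t-u)}B\,dL(u)$. Put $X_k=X(k\Delta)$ and
$F=e^{A\Delta}$. Splitting the integral at $(k-1)\Delta$ gives
\begin{equation}\label{eq:state}
 X_k=FX_{k-1}+Z_k,\qquad Y_k=CX_k,\qquad
 Z_k=\int_{(k-1)\Delta}^{k\Delta}e^{A(k\Delta-u)}B\,dL(u).
\end{equation}
The vectors $Z_k$, $k\in\Z$, are i.i.d.\ and centered, with covariance matrix
\[
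 \Sigma=\int_0^\Delta e^{Au}B\Sigma_LB^\top e^{A^\top u}\,du .
\]
The spectral radius of $F$ is less than one, so $Y_k=\sum_{j\ge0}CF^jZ_{k-j}$.
Hence $(Y_k)$ is stationary and ergodic, and
$\E[Y_hY_0^\top]=2\pi\av{e^{ih\omega}f}$ for the spectral density
\begin{equation}\label{eq:spec}
 f(\omega)=\frac1{2\pi}\Psi(\omega)\Sigma\Psi(\omega)^H,\qquad
 \Psi(\omega)=C\big(\Id-Fe^{-i\omega}\big)^{-1}.
\end{equation}
Note that $f(\omega)$ is Hermitian, $\Psi(-\omega)=\overline{\Psi(\omega)}$ and
$f(-\omega)=\overline{f(\omega)}$.

From now on $A,B,C,L$, and thus all the objects above, depend on
$\vartheta\in\Theta$. The data come from $\vartheta_0\in\Theta$. We abbreviate
$f_\vartheta=f(\cdot,\vartheta)$, and a quantity written without a parameter is
evaluated at $\vartheta_0$.

We will use the following theorem of \citet{Billingsley61} and
\citet{Ibragimov63}. \emph{If $(D_k)_{k\in\Z}$ is a real, strictly stationary and
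ergodic sequence with $\E D_1^2<\infty$ and
$\E[D_k\mid D_{k-1},D_{k-2},\dots]=0$, then}
\begin{equation}\label{eq:BI}
 \frac1{\sqrt n}\sum_{k=1}^nD_k\tod\mathcal N\big(0,\E D_1^2\big).
\end{equation}

\section{The Whittle estimator}\label{sec:whittle}

\subsection{Consistency of the Whittle estimator}\label{sec:cons}

We work under the conditions of \citet{FM20} and keep their numbering.

\begin{assA}\
\begin{itemize}
\item[(A1)] $\Theta\subset\R^r$ is compact.
\item[(A2)] Each $L(\vartheta)$ is centered and square integrable, and
 $\Sigma_L(\vartheta)$ is positive definite.
\item[(A3)] Every eigenvalue of every $A(\vartheta)$ has negative real part.
\item[(A4)] $A,B,C,\Sigma_L$ are continuous in $\vartheta$, and each
 $C(\vartheta)$ has full rank $m$.
\item[(A5)] No transfer function
 $C(\vartheta)(z\,\Id-A(\vartheta))^{-1}B(\vartheta)$ can be realized with a
 state dimension smaller than $N$.
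\item[(A6)] The continuous-time outputs belonging to two different parameters
 have spectral densities that differ somewhere on $[-\pi,\pi]$.
\item[(A7)] Every eigenvalue $\lambda$ of every $A(\vartheta)$ satisfies
 $|\Im\lambda|<\pi/\Delta$.
\end{itemize}
\end{assA}

Conditions (A5)--(A7) enter only through the next lemma. Its content is known
from \citet{SS12}; we include a direct proof.

\begin{lemma}\label{lem:model}
Let Assumption A hold.
\begin{itemize}
\item[(a)] $f(\omega,\vartheta)$ is positive definite and continuous on
 $\R\times\Theta$.
\item[(b)] If $f_{\vartheta_1}=f_{\vartheta_2}$, then $\vartheta_1=\vartheta_2$.
\end{itemize}
\end{lemma}

A single law of large numbers will serve for both $W_n$ and its Hessian matrix.

\begin{proposition}\label{prop:lln}
Let Assumption A hold. There is an event $\Omega_0$ of probability one on which
\[
 \av{\tr(g_nI_n)}_n\longrightarrow\av{\tr(gf)}
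\]
for all continuous $2\pi$-periodic $g_n,g:\R\to\C^{m\times m}$ with
$\|g_n-g\|_\infty\to0$.
\end{proposition}

Since $\Omega_0$ does not depend on the functions, they may be chosen depending
on the data. This leads to consistency.

\begin{theorem}\label{thm:cons}
Under Assumption A, $\widehat\vartheta_n\to\vartheta_0$ almost surely.
\end{theorem}

\subsection{Asymptotic normality of the Whittle estimator}\label{sec:norm}

\begin{assB}\
\begin{itemize}
\item[(B1)] $\vartheta_0$ is an interior point of $\Theta$.
\item[(B2)] $\E\|L(1)\|^4<\infty$.
\item[(B3)] $A,B,C,\Sigma_L$ are twice continuously differentiable near
 $\vartheta_0$.
\item[(B4)] For $c\in\R^r\setminus\{0\}$, the function
 $\sum_{a=1}^rc_a\,\partial_af(\cdot,\vartheta_0)$ is not identically zero.
\end{itemize}
\end{assB}

\citet{FM20} require three derivatives in (B3) and allow complex $c$ in (B4),
where $c\ne0$ is understood. Their assumptions therefore imply ours.

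Fix a closed ball $\mathcal U$ around $\vartheta_0$, contained in the interior of
$\Theta$, on which (B3) applies. By \eqref{eq:spec} and
Lemma~\ref{lem:model}(a), the functions $f_\vartheta$ and $f_\vartheta^{-1}$ and
their $\vartheta$-derivatives up to order two are continuous on
$\R\times\mathcal U$. They are rational in $e^{i\omega}$ without poles on the
unit circle, and so they are smooth in $\omega$. Put
$\eta_{a,\vartheta}=f_\vartheta^{-1}(\partial_af_\vartheta)f_\vartheta^{-1}$.
Because $\partial_af_\vartheta^{-1}=-\eta_{a,\vartheta}$ and
$\partial_a\log\det f_\vartheta=\tr(\eta_{a,\vartheta}f_\vartheta)$, the score is
\begin{equation}\label{eq:score}
 \partial_aW_n(\vartheta)
 =-\av{\tr\big(\eta_{a,\vartheta}(I_n-f_\vartheta)\big)}_n,
 \qquad\vartheta\in\mathcal U .
\end{equation}
We begin with its derivative.

\begin{proposition}\label{prop:hess}
Let Assumptions A and B hold. The real symmetric matrix
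\begin{equation}\label{eq:H}
 \Sigma_{\nabla^2W}
 =\Big[\av{\tr\big(f^{-1}(\partial_af)f^{-1}(\partial_{a'}f)\big)}\Big]_{a,a'=1,\dots,r}
\end{equation}
is positive definite. On $\Omega_0$ we have
$\nabla^2W_n(\vartheta_n)\to\Sigma_{\nabla^2W}$ for every sequence
$\vartheta_n\to\vartheta_0$ in $\mathcal U$.
\end{proposition}

Next we turn to the score itself. Call $\eta:\R\to\C^{m\times m}$ a
\emph{weight} if it is smooth, $2\pi$-periodic and Hermitian, and
$\eta(-\omega)=\overline{\eta(\omega)}$. Real linear combinations of the
functions $\eta_a=\eta_{a,\vartheta_0}$ are weights. For a weight $\eta$, expand
\begin{equation}\label{eq:q}
 q(\omega):=\frac1{2\pi}\Psi(\omega)^H\eta(\omega)\Psi(\omega)
 =\sum_{h\in\Z}b_he^{-ih\omega},\qquad b_h=\av{e^{ih\omega}q}.
\end{equation}
The function $q$ inherits the smoothness and both symmetries of $\eta$. Hence the
$N\times N$ matrices $b_h$ are real, $b_{-h}=b_h^\top$, and
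$\sum_h|h|\,\|b_h\|<\infty$. The following representation is the key to the
paper. It needs only second moments.

\begin{proposition}\label{prop:mart}
Let (A2) and (A3) hold, let $\eta$ be a weight, and define
\[
 D_k=Z_k^\top b_0Z_k-\tr(b_0\Sigma)+2Z_k^\top\sum_{h\ge1}b_hZ_{k-h}.
\]
Then
\[
 n\av{\tr\big(\eta(I_n-f)\big)}_n=\sum_{k=1}^nD_k+R_n,
 \qquad\text{where}\quad\sup_{n\ge2}\E|R_n|<\infty .
\]
\end{proposition}

Under (B2) the $Z_k$ have fourth moments, as we check in the proof of the next
proposition, and we can define
\begin{equation}\label{eq:K}
 \mathcal K=\E\big[Z_1Z_1^\top\otimes Z_1Z_1^\top\big]
 -\vecc(\Sigma)\vecc(\Sigma)^\top-2\,\Sigma\otimes\Sigma .
\end{equation}
Since $Z_1^\top bZ_1=\vecc(b)^\top(Z_1\otimes Z_1)$, every real symmetric matrix
$b$ satisfies
\begin{equation}\label{eq:Kb}
 \vecc(b)^\top\mathcal K\vecc(b)=\Var(Z_1^\top bZ_1)-2\tr(b\Sigma b\Sigma).
\end{equation}

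\begin{proposition}\label{prop:clt}
Let (A2), (A3) and (B2) hold. For every weight $\eta$,
\[
 \sqrt n\av{\tr\big(\eta(I_n-f)\big)}_n\tod
 \mathcal N\Big(0,\ 2\av{\tr(\eta f\eta f)}
 +\vecc(b_0)^\top\mathcal K\vecc(b_0)\Big).
\]
\end{proposition}

Let $G$ be the real $N^2\times r$ matrix with columns
$\frac1{2\pi}\vecc\av{\Psi^H\eta_a\Psi}$, $a=1,\dots,r$, and set
\begin{equation}\label{eq:V}
 \Sigma_{\nabla W}=2\,\Sigma_{\nabla^2W}+G^\top\mathcal KG .
\end{equation}
We can now state the main theorem.

\begin{theorem}\label{thm:main}
Under Assumptions A and B,
\[
 \sqrt n\big(\widehat\vartheta_n-\vartheta_0\big)\tod\mathcal N(0,\Sigma_W),
 \qquad
 \Sigma_W=[\Sigma_{\nabla^2W}]^{-1}\,\Sigma_{\nabla W}\,[\Sigma_{\nabla^2W}]^{-1}.
\]
\end{theorem}

\begin{remark}\label{rem:compare}\
\begin{itemize}
\item[(a)] If $L$ is a Brownian motion, then $Z_1$ is Gaussian and
\eqref{eq:Kb} vanishes. Thus $G^\top\mathcal KG=0$ and
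$\Sigma_W=2[\Sigma_{\nabla^2W}]^{-1}$.
\item[(b)] Let $\nabla_\vartheta f$ be the matrix with columns
$\vecc(\partial_af)$. The identities $f(-\omega)=f(\omega)^\top$ and
$(P^\top\otimes Q)\vecc(M)=\vecc(QMP)$ give
\begin{align*}
 \Sigma_{\nabla^2W}&=\frac1{2\pi}\int_{-\pi}^\pi\nabla_\vartheta f(-\omega)^\top
 \big[f(-\omega)^{-1}\otimes f(\omega)^{-1}\big]\nabla_\vartheta f(\omega)\,d\omega,\\
 G&=\frac1{4\pi^2}\int_{-\pi}^\pi
 \big[\Psi(\omega)^\top f(-\omega)^{-1}\otimes\Psi(\omega)^Hf(\omega)^{-1}\big]
 \nabla_\vartheta f(\omega)\,d\omega .
\end{align*}
These are the integrals in Theorem~2 of \citet{FM20}. Their limit covariance
matrix is exactly $\Sigma_W$ with $\mathcal K$ replaced by
\[
 \widetilde{\mathcal K}=\E\big[Z_1Z_1^\top\otimes Z_1Z_1^\top\big]
 -3\,\Sigma\otimes\Sigma .
\]
The same matrix occurs in \citet{FM22}. For $N=1$ we have
$\widetilde{\mathcal K}=\mathcal K$. The discrepancy for $N\ge2$ arises because
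the covariance matrix of $\vecc(Z_1Z_1^\top)$ is obtained from the fourth moment
matrix by subtracting $\vecc(\Sigma)\vecc(\Sigma)^\top$, not
$\Sigma\otimes\Sigma$. With $\mathcal K$, the correction term vanishes for
Brownian motion, as those authors assert it should. It is a fourth cumulant term
of the kind found by \citet{HT82}.
\end{itemize}
\end{remark}

\begin{example}\label{ex:counter}
The theorem is false with $\widetilde{\mathcal K}$ in place of $\mathcal K$. Take
$m=N=d=2$, $A=-\Id$, $B=C=\Id$, $\Theta=[1/2,2]$ and $\vartheta_0=1$, and let
$L(\vartheta)$ be a Brownian motion with covariance matrix $\vartheta\,\Id$. Then
$f_\vartheta=\vartheta f$, and all assumptions of \citet{FM20} hold. We have
$\eta_1=f^{-1}$ and $\Sigma_{\nabla^2W}=2$. Since $\Psi$ is invertible,
$G=\vecc(\Sigma^{-1})$. The variable $Z_1^\top\Sigma^{-1}Z_1$ has the $\chi^2_2$
distribution, whose second moment is $8$. Therefore
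\[
 G^\top\mathcal KG=8-4-4=0,\qquad G^\top\widetilde{\mathcal K}G=8-6=2 .
\]
The limit variance is $\Sigma_W=1$, whereas $\widetilde{\mathcal K}$ would give
$3/2$. The value $1$ can also be read off from the estimator. Here
$\widehat\vartheta_n$ is the point of $\Theta$ closest to
$\frac12\av{\tr(f^{-1}I_n)}_n$. By Proposition~\ref{prop:mart}, this statistic is
a $\chi^2_{2n}$ variable divided by $2n$, up to an error of order $1/n$ in
probability.
\end{example}

\section{Proofs for the Whittle estimator in Section~\ref{sec:whittle}}
\label{sec:proofs}

\subsection{Proofs of Section~\ref{sec:cons}}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
(a) Continuity follows from \eqref{eq:spec}. Fix $\vartheta$ and suppress it. The
span of the columns of $B,AB,A^2B,\dots$ is $A$-invariant and contains the range
of $B$. Restricting the model to it preserves the transfer function, so by (A5)
this span is $\R^N$. If $v^\top\Sigma v=0$, then $v^\top e^{Au}B=0$ on
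$[0,\Delta]$ by (A2). Differentiating at $u=0$ gives $v^\top A^jB=0$ for all $j$,
and so $v=0$. Thus $\Sigma$ is positive definite. So is $f(\omega)$, because
$\Psi(\omega)$ has rank $m$.

(b) For $t\ge0$ we have $\E[Y(t)Y(0)^\top]=Ce^{At}\E[X(0)X(0)^\top]C^\top$. Each
entry of the difference of these autocovariance functions at $\vartheta_1$ and
$\vartheta_2$ is therefore a finite sum $\sum_\lambda p_\lambda(t)e^{\lambda t}$,
with polynomials $p_\lambda$ and distinct $\lambda$ satisfying
$|\Im\lambda|<\pi/\Delta$. If $f_{\vartheta_1}=f_{\vartheta_2}$, this sum vanishes
at $t=k\Delta$ for all $k\in\N_0$. The numbers $e^{\lambda\Delta}$ are distinct,
and the sequences $(k^j\mu^k)_{k\in\N_0}$, for $j\in\N_0$ and
$\mu\in\C\setminus\{0\}$, are linearly independent. Hence every $p_\lambda$ is
zero. The two continuous-time outputs then have the same autocovariance function,
and (A6) gives $\vartheta_1=\vartheta_2$.
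\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lln}]
For fixed $h\ge0$ and $n>h$, formula \eqref{eq:per} and the ergodic theorem give
\[
 \av{e^{ih\omega}I_n}_n=\frac1{2\pi n}\sum_{k=1}^{n-h}Y_{k+h}Y_k^\top
 \longrightarrow\av{e^{ih\omega}f}\qquad\text{almost surely}.
\]
Conjugate transposition gives the same convergence for $h<0$. Let $\Omega_0$ be
the event on which it holds for all $h\in\Z$. On $\Omega_0$ the claim is true
when $g_n=g=p$ is a trigonometric polynomial. For positive semidefinite $P$, such
as $I_n(\omega)$ and $f(\omega)$, we have $|\tr(QP)|\le\|Q\|\tr P$. Comparing both
$g_n$ and $g$ with $p$, and using $\av{\tr I_n}_n\to\av{\tr f}$, we obtain
\[
 \limsup_{n\to\infty}\big|\av{\tr(g_nI_n)}_n-\av{\tr(gf)}\big|
 \le2\,\|g-p\|_\infty\av{\tr f}.
\]
By the Weierstrass approximation theorem, the right side can be made arbitrarily
small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
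Put $W(\vartheta)=\av{\tr(f_\vartheta^{-1}f)+\log\det f_\vartheta}$. If
$\lambda_1(\omega),\dots,\lambda_m(\omega)>0$ are the eigenvalues of
$f_\vartheta^{-1/2}ff_\vartheta^{-1/2}$ at $\omega$, then
\[
 W(\vartheta)-W(\vartheta_0)=\Big\langle\sum_{l=1}^m
 (\lambda_l-1-\log\lambda_l)\Big\rangle .
\]
The integrand is continuous and nonnegative, and it vanishes only where
$f_\vartheta=f$. By Lemma~\ref{lem:model}(b), $\vartheta_0$ is the unique
minimizer of $W$.

Fix an outcome in $\Omega_0$. The functions $f_\vartheta^{-1}$ and
$\log\det f_\vartheta$ are uniformly continuous on $[-\pi,\pi]\times\Theta$. So
Proposition~\ref{prop:lln} and \eqref{eq:riemann} show that
$W_n(\vartheta_n)\to W(\vartheta)$ whenever $\vartheta_n\to\vartheta$ in
$\Theta$. The same holds along subsequences, since the missing terms can be set
equal to $\vartheta$. If $\widehat\vartheta_{n_l}\to\vartheta^*$, it follows that
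\[
 W(\vartheta^*)=\lim_{l\to\infty}W_{n_l}(\widehat\vartheta_{n_l})
 \le\lim_{l\to\infty}W_{n_l}(\vartheta_0)=W(\vartheta_0).
\]
Thus $\vartheta_0$ is the only accumulation point of $(\widehat\vartheta_n)$ in
the compact set $\Theta$, and $\widehat\vartheta_n\to\vartheta_0$ on $\Omega_0$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:norm}}

\begin{proof}[Proof of Proposition~\ref{prop:hess}]
For $c\in\R^r\setminus\{0\}$, the function
$Q=f^{-1/2}(\sum_ac_a\partial_af)f^{-1/2}$ is continuous and Hermitian, and by
(B4) it is not identically zero. Hence
$c^\top\Sigma_{\nabla^2W}\,c=\av{\tr Q^2}>0$. Differentiating \eqref{eq:score}
gives
\[
 \partial_{a'}\partial_aW_n(\vartheta)
 =\av{\tr(\eta_{a,\vartheta}\,\partial_{a'}f_\vartheta)}_n
 -\av{\tr\big((\partial_{a'}\eta_{a,\vartheta})(I_n-f_\vartheta)\big)}_n .
\]
Insert $\vartheta=\vartheta_n$ and use uniform continuity on
$[-\pi,\pi]\times\mathcal U$. By \eqref{eq:riemann}, the first term tends to the
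entry $(a,a')$ of $\Sigma_{\nabla^2W}$. By Proposition~\ref{prop:lln} and
\eqref{eq:riemann}, the second term tends to zero on $\Omega_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mart}]
\textbf{Step 1: An exact identity.}
Fix $n\ge2$. For a $2n$-periodic sequence $u$ of real vectors, let
$\widehat u(\omega_j)=\sum_{k=1}^{2n}u_ke^{-ik\omega_j}$. Delaying $u$ by
$h\in\Z$ steps multiplies $\widehat u(\omega_j)$ by $e^{-ih\omega_j}$, and
Parseval's identity reads
$\av{\widehat u^H\widehat v}_n=\sum_{k=1}^{2n}u_k^\top v_k$.

Let $V$ be the $2n$-periodic sequence with
$(V_1,\dots,V_{2n})=(X_1,\dots,X_n,0,\dots,0)$, and put $U_k=V_k-FV_{k-1}$. Then
$U$ is $2n$-periodic, and by \eqref{eq:state}
\begin{equation}\label{eq:U}
 (U_1,\dots,U_{2n})=(X_1,\,Z_2,\dots,Z_n,\,-FX_n,\,0,\dots,0).
\end{equation}
At each $\omega_j$ we have $\widehat U=(\Id-Fe^{-i\omega_j})\widehat V$, so that
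$\sum_{k=1}^nY_ke^{-ik\omega_j}=C\widehat V=\Psi\widehat U$. With \eqref{eq:per}
and \eqref{eq:q} this yields $n\tr(\eta I_n)=\widehat U^Hq\,\widehat U$ at
$\omega_j$. Inserting the Fourier series of $q$ and applying Parseval's identity,
we get
\begin{equation}\label{eq:exact}
 n\av{\tr(\eta I_n)}_n
 =\sum_{h\in\Z}\sum_{k=1}^{2n}U_k^\top b_hU_{k-h}
 =\sum_{h\ge0}\epsilon_h\sum_{k=1}^{2n}U_k^\top b_hU_{k-h},
\end{equation}
where $\epsilon_0=1$ and $\epsilon_h=2$ for $h\ge1$. The lags $h$ and $-h$
contribute equally because $U$ is periodic and $b_{-h}=b_h^\top$.

\smallskip\noindent\textbf{Step 2: The count.}
By the definition of $D_k$,
\begin{equation}\label{eq:Dsum}
 n\tr(b_0\Sigma)+\sum_{k=1}^nD_k
 =\sum_{h\ge0}\epsilon_h\sum_{k=1}^nZ_k^\top b_hZ_{k-h}.
\end{equation}
Fix any $h\ge0$, possibly larger than $n$, and compare the inner sums of
\eqref{eq:exact} and \eqref{eq:Dsum} by means of \eqref{eq:U}. The terms with
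$h+2\le k\le n$ coincide. The terms with $n+2\le k\le2n$ vanish. Only the indices
$k\le h+1$ and $k=n+1$ remain, so the difference consists of at most $2(h+2)$
products. By the Cauchy--Schwarz inequality, each has expected absolute value at
most $\mathfrak C\|b_h\|$, where
$\mathfrak C=\max\{\E\|Z_1\|^2,\E\|X_1\|^2,\E\|FX_1\|^2\}$. Therefore
\[
 \E\Big|n\av{\tr(\eta I_n)}_n-n\tr(b_0\Sigma)-\sum_{k=1}^nD_k\Big|
 \le4\mathfrak C\sum_{h\ge0}(h+2)\|b_h\|,
\]
which is finite and independent of $n$. Finally,
$\tr(\eta f)=\tr(q\Sigma)$ is Lipschitz, so \eqref{eq:riemann} gives
$n\av{\tr(\eta f)}_n=n\tr(b_0\Sigma)+O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
Integration by parts gives
$Z_1=BL(\Delta)+\int_0^\Delta Ae^{A(\Delta-u)}BL(u)\,du$. Since $L$ is a
martingale, (B2) implies
$\sup_{0\le u\le\Delta}\E\|L(u)\|^4\le\E\|L(\lceil\Delta\rceil)\|^4<\infty$.
Hence $\E\|Z_1\|^4<\infty$.

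The variable $D_k$ is a fixed function of $(Z_k,Z_{k-1},\dots)$, so $(D_k)$ is
stationary and ergodic. The vector $S_k=\sum_{h\ge1}b_hZ_{k-h}$ is centered,
independent of $Z_k$, and has covariance matrix
$\sum_{h\ge1}b_h\Sigma b_h^\top$. It follows that
$\E[D_k\mid Z_{k-1},Z_{k-2},\dots]=0$ and that $Z_k^\top b_0Z_k$ and
$Z_k^\top S_k$ are uncorrelated. Using \eqref{eq:Kb} and $b_{-h}=b_h^\top$, we
find
\begin{align*}
 \E D_1^2&=\Var(Z_1^\top b_0Z_1)+4\sum_{h\ge1}\tr(b_h\Sigma b_h^\top\Sigma)\\
 &=\vecc(b_0)^\top\mathcal K\vecc(b_0)
 +2\sum_{h\in\Z}\tr(b_h\Sigma b_{-h}\Sigma).
\end{align*}
By \eqref{eq:q} and \eqref{eq:spec}, the last sum equals
$\av{\tr(q\Sigma q\Sigma)}=\av{\tr(\eta f\eta f)}$. The claim now follows from
Proposition~\ref{prop:mart} and \eqref{eq:BI}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $c\in\R^r$, the weight $\eta=\sum_ac_a\eta_a$ satisfies $\vecc(b_0)=Gc$ and
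$\av{\tr(\eta f\eta f)}=c^\top\Sigma_{\nabla^2W}\,c$. Thus \eqref{eq:score},
Proposition~\ref{prop:clt} and the Cram\'er--Wold device give
\[
 \sqrt n\,\nabla W_n(\vartheta_0)\tod\mathcal N(0,\Sigma_{\nabla W}).
\]
On $\Omega_0$ we have $\widehat\vartheta_n\to\vartheta_0$ by the proof of
Theorem~\ref{thm:cons}. For all large $n$, therefore,
$\widehat\vartheta_n\in\mathcal U$ and
\[
 0=\nabla W_n(\widehat\vartheta_n)
 =\nabla W_n(\vartheta_0)+H_n(\widehat\vartheta_n-\vartheta_0),\qquad
 H_n=\int_0^1\nabla^2W_n\big(\vartheta_0+s(\widehat\vartheta_n-\vartheta_0)\big)\,ds .
\]
Each entry of $H_n$ equals the corresponding entry of $\nabla^2W_n$ at some point
between $\vartheta_0$ and $\widehat\vartheta_n$. By Proposition~\ref{prop:hess},
$H_n$ converges on $\Omega_0$ to the invertible matrix $\Sigma_{\nabla^2W}$.
Hence, with probability tending to one,
\[
 \sqrt n(\widehat\vartheta_n-\vartheta_0)=-H_n^{-1}\sqrt n\,\nabla W_n(\vartheta_0),
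\]
and Slutsky's lemma completes the proof.
\end{proof}

\end{document}
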